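# A short proof of the $(H^1,L^{1,2})$ estimate for rough singular integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Seeger and Tao that a homogeneous singular integral whose kernel is in $L\log^2 L$ on the sphere maps $H^1$ to $L^{1,2}$ and to $H^{1,2}$. A transport equation replaces the microlocal part of the original argument, and a change of variables replaces the interpolation of Lorentz spaces.

## 1. Introduction

This paper concerns the action on the Hardy space $H^1$ of singular integrals with rough homogeneous kernels. If the kernel is in $L\log L$ on the sphere, such an operator is bounded on $L^p$ for $1<p<\infty$ ([2]) and is of weak type $(1,1)$ ([11], following [3], [4], [8]). It need not map $H^1$ to $L^1$. Seeger and Tao [12] proved that under an $L\log^2L$ condition it maps $H^1$ to the Lorentz space $L^{1,2}$. An example of Christ, described in [12], shows that the exponent $2$ cannot be lowered.

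The proof in [12] applies Littlewood–Paley decompositions to both the kernel and the atoms, and then interpolates analytically between vector-valued Lorentz and Orlicz spaces. The weak type endpoint is split into four terms. The last of these needs the microlocal decomposition of [11], which remains the standard tool for such problems (see e.g. [1], [9]). The proof below needs none of these steps.

Informally, the argument runs as follows. Write the kernel as $\int_0^\infty k_t\,dt/t$, where $k_t$ is a dilate of one function $k$. For an atom $a$, the quantity $\|k_t*a\|_1$ is square integrable with respect to $dt/t$, and this is the source of the exponent $2$. For a sum of atoms, we give each atom a stopping radius $r(\alpha)$ at every height $\alpha$. Integration in $d\alpha/\alpha$, which computes the $L^{1,2}$ norm, is dominated by integration in $dr/r$. Thus the single atom estimate controls the scales $t=\tau r(\alpha)$ for each fixed $\tau\ge1$. To integrate in $\tau$ we need some decay. It comes from the fact that the part of $k$ in a sector of aperture $1/\tau$ solves a transport equation, to which a velocity averaging lemma applies.

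Several ingredients are borrowed. The truncation of the kernel at a height depending on $\tau$ is from Christ and Rubio de Francia [4]. The decomposition into sectors and the $L^2$ bound for sums of tubes are from Seeger [11] and [12, §7], the closest earlier work. Lemma 2.2 is a form of the averaging lemma of Golse, Lions, Perthame and Sentis [7]. Its $L^p$ theory is due to DiPerna, Lions and Meyer [5], and the case of a full derivative on the right-hand side to Perthame and Souganidis [10]. Lemma 2.1(i) is the known $L^2$ bound for a rough $g$-function (cf. [6]). We prove both lemmas here. What appears to be new is the use of the transport equation (5.2), together with the integration over heights based on Lemmas 2.1(ii) and 3.1(2).

In §2 we collect the classical facts that are used and prove the two lemmas. The stopping radii are constructed in §3. In §4 the theorem is reduced to an $L^{4/3}$ estimate, which is proved in §5.

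### Statement of the result

Let $\Omega\in L\log L(S^{d-1})$ have mean zero, and put
$$
K(x)=\frac{\Omega(x/|x|)}{|x|^{d}},\qquad T_\Omega f=\mathrm{p.v.}\,K*f .
$$
By [2], $T_\Omega$ is a Fourier multiplier whose symbol $m$ satisfies $\|m\|_\infty\le C_d\|\Omega\|_{L\log L}$. Hence $T_\Omega f=\mathcal F^{-1}(m\widehat f)$ is defined for $f\in L^2$ and, as a tempered distribution, for $f\in H^1$.

**Theorem 1.1** (Seeger and Tao [12, Theorem 1.1]). *Suppose that $\Omega\in L\log^2L(S^{d-1})$ has mean zero. Then $T_\Omega$ is bounded from $H^1$ to $L^{1,2}$ and from $H^1$ to $H^{1,2}$, with norms at most $C_d\|\Omega\|_{L\log^2L}$.*

As usual, the first assertion is an inequality on the dense subspace $H^1\cap L^2$, from which the operator extends by continuity. For $d=1$ the operator is a multiple of the Hilbert transform, which preserves $H^1$, so we assume $d\ge2$.

*Remark 1.2.* The proof also works under a Hardy–Orlicz condition on the kernel; see Remark 4.2. We do not treat the results of [12] on maximal operators and on integrals along curves.

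## 2. Preliminaries

**Notation.** Implicit constants depend only on $d$ and on fixed cutoff functions. We write $x'=x/|x|$ and $h_t(x)=t^{-d}h(x/t)$. The radial derivative is $\partial_r$, surface measure on $S^{d-1}$ is $d\theta$, and $B(y,r)$ is a closed ball. If $g^*$ is the decreasing rearrangement of $g$, then
$$
\|g\|_{L^{p,q}}=\Big(\int_0^\infty\big(s^{1/p}g^*(s)\big)^q\,\frac{ds}s\Big)^{1/q}.
$$
For an expression $\Phi$ depending on $\alpha>0$, we write $\|\Phi\|_*$ for its norm in $L^2(d\alpha/\alpha)$.

### 2A. Hardy spaces

Fix $\psi\in C_c^\infty(\mathbb R^d)$ equal to $1$ near the origin, and let $L_j$ be the multiplier with symbol $\psi(2^{-j-1}\xi)-\psi(2^{-j}\xi)$. As in [12], $H^{1,2}$ consists of the tempered distributions $f$ for which
$$
\|f\|_{H^{1,2}}=\Big\|\Big(\sum_j|L_jf|^2\Big)^{1/2}\Big\|_{L^{1,2}}<\infty
$$
and which are restricted at infinity. The latter means that $\varphi*f\in L^r$ for Schwartz functions $\varphi$ and all large $r$.

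An *atom* on $B(y,\ell)$ is a function $a$ supported in that ball with $|a|\le\ell^{-d}$ and $\int a=0$. We use three classical facts about $H^1$ (see [13, Ch. III]).

**(a)** Every $f\in H^1$ is a sum $\sum c_ia_i$, convergent in $L^1$, with atoms $a_i$, coefficients $c_i>0$, and $\sum c_i\lesssim\|f\|_{H^1}$.

**(b)** $\|\sum_{|j|\le N}\pm L_jf\|_{H^1}\lesssim\|f\|_{H^1}$, uniformly in $N$ and in the signs.

**(c)** If $h$ is supported in $B(0,1)$ and $\int h=0$, then
$$
\|h\|_{H^1}\lesssim 1+\int|h|\log(e+|h|).
$$

Fact (c) is the local $L\log L$ inequality for the Hardy–Littlewood maximal function, combined with the decay $O(\|h\|_1|x|^{-d-1})$ of the smooth maximal function of $h$ for $|x|\ge2$.

An atom on $B(y,\ell)$ can be written as
$$
a=\operatorname{div}A,\qquad \operatorname{supp}A\subset B(y,\ell),\qquad \|A\|_1\lesssim\ell. \tag{2.1}
$$
Indeed, for $y=0$ take $A=-\int_0^1(xa)_s\,ds$. For a test function $\varphi$ we then have
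$$
-\int A\cdot\nabla\varphi=\int a(x)\int_0^1x\cdot\nabla\varphi(sx)\,ds\,dx=\int a\,(\varphi-\varphi(0))=\int a\varphi .
$$

### 2B. Two estimates for a single atom

**Lemma 2.1.** *For every atom $a$,*
$$
\text{(i)}\ \int_0^\infty t^d\|h_t*a\|_2^2\,\frac{dt}t\lesssim\|h\|_2^2,
\qquad
\text{(ii)}\ \int_0^\infty\|h_t*a\|_1^2\,\frac{dt}t\lesssim\|h\|_{H^1}^2 .
$$

**Proof.** Both integrals are unchanged if $a$ is translated or replaced by $a_s$. So we may assume that $a$ is an atom on $B(0,1)$.

For $|\theta|=1$, the function $r\mapsto\widehat a(r\theta)$ is the one-dimensional Fourier transform of $s\mapsto\int_{x\cdot\theta=s}a$, which is $O(1)$ and supported in $[-1,1]$. Thus $\int|\widehat a(r\theta)|^2dr\lesssim1$. Also $|\widehat a(r\theta)|\lesssim |r|$, and therefore
$$
\int_0^\infty|\widehat a(r\theta)|^2\,\frac{dr}r\lesssim1 .
$$
Since $t^d\|h_t*a\|_2^2=\|h*a_{1/t}\|_2^2$, Plancherel's theorem gives (i).

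In (ii) we may assume that $h$ is an atom, by (a) and Minkowski's inequality. By the same invariance we may take it to be an atom on $B(0,1)$. For $t\ge1$ the function $h_t*a$ is supported in $B(0,2t)$, so $\|h_t*a\|_1^2\lesssim t^d\|h_t*a\|_2^2$ and (i) applies. For $t\le1$ we use $\|h_t*a\|_1=\|a_{1/t}*h\|_1$ and exchange the roles of the two atoms. ∎

### 2C. An averaging lemma

**Lemma 2.2.** *Let $\tau\ge1$, and let $V=(u,U)$ be a function in $L^2\cap L^{4/3}(\mathbb R^d\times S^{d-1})$ with values in $\mathbb C\times\mathbb C^d$. Suppose that for each $\theta$*
$$
\tau\,\theta\cdot\nabla_xu=\operatorname{div}_xU \tag{2.2}
$$
*in the sense of distributions. Then*
$$
\Big\|\int u(\cdot,\theta)\,d\theta\Big\|_{4/3}^2\lesssim\tau^{-1/3}\int\|V(\cdot,\theta)\|_{4/3}^2\,d\theta .
$$

**Proof.** Equation (2.2) says that $\tau(\theta\cdot\xi)\widehat u=\xi\cdot\widehat U$. Hence $\widehat u=M_\theta\cdot\widehat V$, where
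$$
M_\theta(\xi)=\frac{\big(|\xi|^2,\ \tau(\theta\cdot\xi)\,\xi\big)}{|\xi|^2+\tau^2(\theta\cdot\xi)^2}.
$$
So $\int u\,d\theta=\mathcal RV$, where $\mathcal RV=\int M_\theta(D)\cdot V(\cdot,\theta)\,d\theta$. We estimate the linear operator $\mathcal R$ on arbitrary functions $V$.

First,
$$
\int|M_\theta(\xi)|^2d\theta=\int\frac{d\theta}{1+\tau^2(\theta\cdot\xi')^2}\lesssim\frac1\tau .
$$
By Cauchy–Schwarz and Plancherel, $\mathcal R$ maps $L^2(dx\,d\theta)$ to $L^2$ with norm $O(\tau^{-1/2})$.

Next, let $\Lambda$ be the linear map that fixes $\theta^\perp$ and multiplies $\theta$ by $(1+\tau^2)^{1/2}$. The denominator of $M_\theta$ is $|\Lambda\xi|^2$. Each of the linear forms $\xi_1,\dots,\xi_d,\tau\theta\cdot\xi$ equals $v\cdot\Lambda\xi$ for some $|v|\le1$. Thus the entries of $M_\theta\circ\Lambda^{-1}$ are combinations, with bounded coefficients, of the symbols $\xi_i\xi_j/|\xi|^2$ of second order Riesz transforms. Multiplier norms are invariant under linear changes of variable, so $\mathcal R$ maps $L^{8/7}(dx\,d\theta)$ to $L^{8/7}$ with norm $O(1)$.

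Since $\frac34=\frac13\cdot\frac12+\frac23\cdot\frac78$, the Riesz–Thorin theorem gives the norm $O(\tau^{-1/6})$ on $L^{4/3}$. Hölder's inequality in $\theta$ finishes the proof. ∎

## 3. A stopping time construction

Let $\mu=\sum_ic_i\delta_{y_i}$ be a finite sum of point masses, with $c_i>0$ and $\sum c_i=1$. For $\alpha>0$ define
$$
r_i=r_i(\alpha)=\sup\{r>0:\ \mu(B(y_i,r))\ge\alpha r^d\}.
$$
Then $0<r_i\le\alpha^{-1/d}$, and $r_i$ is nonincreasing in $\alpha$. Moreover
$$
\mu(B(y_i,R))<\alpha R^d\quad\text{for }R>r_i,\qquad \mu(B(y_i,r_i))=\alpha r_i^d . \tag{3.1}
$$
The inequality holds by definition. The equality follows by approaching $r_i$ from both sides, since $\mu(B(y_i,r))$ is nondecreasing in $r$.

**Lemma 3.1.**

1. *The set $E_\alpha=\bigcup_iB(y_i,2r_i)$ has measure $O(1/\alpha)$.*
2. *For each $i$ and each Borel function $\Phi\ge0$,*
$$
\int_0^\infty\Phi(r_i(\alpha))\,\frac{d\alpha}\alpha\lesssim\int_0^\infty\Phi(r)\,\frac{dr}r .
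$$
3. *Let $\tau\ge1$ and $|\theta|=1$. Let $P_i$ be the tube of points within distance $2r_i$ of the segment $[y_i,\,y_i+\tau r_i\theta]$, so that $|P_i|\approx\tau r_i^d$. Then $W=\sum_ic_i|P_i|^{-1}\mathbf 1_{P_i}$ satisfies $\|W\|_2^2\lesssim\alpha$.*

**Proof.** (1) By Vitali's covering argument, there are disjoint balls $B(y_j,r_j)$ whose fourfold dilates cover $E_\alpha$. By (3.1), these satisfy $\sum r_j^d\le1/\alpha$.

(2) By (3.1), the radius $r_i(\alpha)$ determines $\alpha$, so $\alpha\mapsto r_i(\alpha)$ is injective. The quantity $\alpha r_i^d=\mu(B(y_i,r_i))$ is monotone in $\alpha$ and takes finitely many values. Hence $(0,\infty)$ splits into finitely many intervals, on each of which $r_i$ is a constant multiple of $\alpha^{-1/d}$. Change variables on each interval. The images of the intervals are disjoint, so (2) follows.

(3) Let $J_i$ be the set of $j$ such that $r_j\le r_i$ and $P_j$ meets $P_i$. By symmetry,
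$$
\|W\|_2^2\le2\sum_i\frac{c_i}{|P_i|}\sum_{j\in J_i}c_j .
$$
The points $y_j$ with $j\in J_i$ lie within distance $4r_i$ of the segment $[y_i-\tau r_i\theta,\,y_i+\tau r_i\theta]$. They are therefore covered by $O(\tau)$ balls of radius $r_i$. A ball that contains one of them, say $y_j$, lies in $B(y_j,2r_i)$. Since $2r_i>r_j$, its mass is $O(\alpha r_i^d)$ by (3.1). Thus $\sum_{j\in J_i}c_j\lesssim\alpha\tau r_i^d\approx\alpha|P_i|$. ∎

## 4. Rough homogeneous kernels: Reduction to the main estimate

We normalize $\Omega$ so that $\int|\Omega|\log^2(e+|\Omega|)\,d\theta\le1$, and we write $T=T_\Omega$. Let $f=\sum c_ia_i$ be a finite sum, where $a_i$ is an atom on $B(y_i,\ell_i)$, $c_i>0$ and $\sum c_i=1$. Our main task is to show that
$$
\|Tf\|_{L^{1,2}}\lesssim1. \tag{4.1}
$$

Let $r_i=r_i(\alpha)$ be the radii of §3, and let $I_\alpha=\{i:r_i(\alpha)\ge\ell_i\}$. For $k\in L^1$ and $\tau\ge1$ put
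$$
F_{\alpha,\tau}[k]=\sum_{i\in I_\alpha}c_i\,k_{\tau r_i}*a_i .
$$
Minkowski's inequality, Lemma 3.1(2) and Lemma 2.1(ii) give
$$
\big\|\,\|F_{\alpha,\tau}[k]\|_1\big\|_*\le\sum_ic_i\big\|\,\|k_{\tau r_i(\alpha)}*a_i\|_1\big\|_*\lesssim\|k\|_{H^1}. \tag{4.2}
$$
The next estimate, proved in §5, supplies decay in $\tau$.

**Proposition 4.1.** *Suppose that $k$ is supported in $\{1/16\le|x|\le1\}$, is $C^1$ along each ray from the origin, and satisfies $|k|+|\partial_rk|\le1$. Then for $\tau\ge1$*
$$
\big\|\,\alpha^{-1/4}\|F_{\alpha,\tau}[k]\|_{4/3}\big\|_*\lesssim\tau^{-1/6}.
$$

We now deduce Theorem 1.1.

### Splitting the kernel

Fix $\chi\in C_c^\infty((1/2,1))$ with $\int\chi(r)\,dr/r=1$. For a function $\omega$ on the sphere let $k^{[\omega]}(x)=\chi(|x|)|x|^{-d}\omega(x')$. With $k=k^{[\Omega]}$ we have
$$
K=\int_0^\infty k_t\,\frac{dt}t . \tag{4.3}
$$
We claim that for each $\tau\ge1$ there is a splitting $k=g^\tau+b^\tau$ such that
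$$
|g^\tau|+|\partial_rg^\tau|\lesssim\tau^{1/12},\qquad\int_1^\infty\|b^\tau\|_{H^1}\frac{d\tau}\tau\lesssim1, \tag{4.4}
$$
and such that $g^\tau$ has the support and regularity required in Proposition 4.1.

Let $\lambda=\tau^{1/12}$ and $\omega=\Omega\mathbf 1_{\{|\Omega|>\lambda\}}$, and let $\bar\omega=O(1)$ be the mean value of $\omega$. Set $b^\tau=k^{[\omega-\bar\omega]}$ and $g^\tau=k^{[\Omega-\omega+\bar\omega]}$. The assertions about $g^\tau$ are clear.

Now apply (c) to $\lambda b^\tau$. The function $s\log(e+s)$ is convex and doubling, so Jensen's inequality disposes of $\bar\omega$. Since $\lambda|\omega|\le|\Omega|^2$, we obtain
$$
\|b^\tau\|_{H^1}\lesssim\frac1\lambda+\int|\omega|\log(e+\lambda|\omega|)\,d\theta\lesssim\frac1\lambda+\int_{|\Omega|>\lambda}|\Omega|\log(e+|\Omega|)\,d\theta .
$$
Integration over $\lambda\ge1$ with respect to $d\lambda/\lambda$ produces the second logarithm and proves (4.4).

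### Proof of (4.1)

Let $f^\alpha=\sum_{i\notin I_\alpha}c_ia_i$ and $\rho_i=\ell_i^{-d}\mu(B(y_i,2\ell_i))$. Then
$$
\|f^\alpha\|_2^2\le2\sum_{i\notin I_\alpha}\ \sum_{j:\,\ell_j\le\ell_i}c_ic_j\int|a_ia_j|\lesssim\sum_{i\notin I_\alpha}c_i\rho_i .
$$
If $i\notin I_\alpha$, then $\rho_i<2^d\alpha$ by (3.1). Since $T$ is bounded on $L^2$, it follows that
$$
\big\|\,\alpha^{-1/2}\|Tf^\alpha\|_2\big\|_*^2\lesssim\sum_ic_i\rho_i\int_{2^{-d}\rho_i}^\infty\frac{d\alpha}{\alpha^2}\lesssim1. \tag{4.5}
$$

If $i\in I_\alpha$ and $x\notin E_\alpha$, then $x$ has distance greater than $r_i$ from the support of $a_i$. By (4.3),
$$
Ta_i(x)=\int_{r_i}^\infty k_t*a_i(x)\,\frac{dt}t=\int_1^\infty k_{\tau r_i}*a_i(x)\,\frac{d\tau}\tau
$$
for almost every such $x$. Hence $|Tf|\le|Tf^\alpha|+\mathcal G_\alpha+\mathcal B_\alpha$ almost everywhere off $E_\alpha$, where
$$
\mathcal G_\alpha=\int_1^\infty\big|F_{\alpha,\tau}[g^\tau]\big|\,\frac{d\tau}\tau,\qquad
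\mathcal B_\alpha=\int_1^\infty\big|F_{\alpha,\tau}[b^\tau]\big|\,\frac{d\tau}\tau .
$$

By Chebyshev's inequality, any function $h$ satisfies $|h|\le\alpha^{1/p}\|h\|_p$ outside a set of measure at most $1/\alpha$. Together with Lemma 3.1(1), this shows that for some $C=C_d$
$$
\alpha^{-1}(Tf)^*(C/\alpha)\le\alpha^{-1/2}\|Tf^\alpha\|_2+\alpha^{-1/4}\|\mathcal G_\alpha\|_{4/3}+\|\mathcal B_\alpha\|_1 .
$$
The norm $\|\cdot\|_*$ of the left side equals $C^{-1}\|Tf\|_{L^{1,2}}$. On the right side we apply Minkowski's inequality in $\tau$, and use (4.5), Proposition 4.1 and (4.2) for the three terms respectively. By (4.4),
$$
\|Tf\|_{L^{1,2}}\lesssim1+\int_1^\infty\tau^{1/12-1/6}\,\frac{d\tau}\tau+\int_1^\infty\|b^\tau\|_{H^1}\frac{d\tau}\tau\lesssim1 .
$$
This proves (4.1).

### Conclusion of the proof of Theorem 1.1

Let $f\in H^1\cap L^2$, and write $f=\sum c_ia_i$ as in (a). Let $\varphi$ be a smooth bump function on $B(0,1)$ with integral $1$. If $a$ is an atom on $B(y,\ell)$, then $a*\varphi_\varepsilon$ is a bounded multiple of an atom on $B(y,\ell+\varepsilon)$. The series $\sum c_i\,a_i*\varphi_\varepsilon$ converges in $L^2$ to $f*\varphi_\varepsilon$, and $f*\varphi_\varepsilon\to f$ in $L^2$ as $\varepsilon\to0$.

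Thus $f$ is an $L^2$ limit of finite sums of atoms whose coefficients add up to $O(\|f\|_{H^1})$. Along a subsequence, their images under $T$ converge almost everywhere to $Tf$. By (4.1) and Fatou's lemma,
$$
\|Tf\|_{L^{1,2}}\lesssim\|f\|_{H^1},\qquad f\in H^1\cap L^2. \tag{4.6}
$$

Now let $f\in H^1$. For every Schwartz function $\varphi$, the Fourier transform of $\varphi*Tf$ lies in $L^1\cap L^2$. So $\varphi*Tf\in L^2\cap L^\infty$, and $Tf$ is restricted at infinity. Khintchine's inequality gives the pointwise bound
$$
\Big(\sum_{|j|\le N}|L_jTf|^2\Big)^{1/4}\lesssim\mathbb E\,\Big|T\sum_{|j|\le N}\pm L_jf\Big|^{1/2}.
$$
The space $L^{2,4}$ is normable, and $\||h|^{1/2}\|_{L^{2,4}}=\|h\|_{L^{1,2}}^{1/2}$. The sums $\sum_{|j|\le N}\pm L_jf$ belong to $H^1\cap L^2$. Taking $L^{2,4}$ norms and using (4.6) and (b), we get
$$
\Big\|\Big(\sum_{|j|\le N}|L_jTf|^2\Big)^{1/2}\Big\|_{L^{1,2}}\lesssim\max_\pm\Big\|T\sum_{|j|\le N}\pm L_jf\Big\|_{L^{1,2}}\lesssim\|f\|_{H^1}.
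$$
Letting $N\to\infty$ gives $\|Tf\|_{H^{1,2}}\lesssim\|f\|_{H^1}$. ∎

*Remark 4.2.* Apart from $L^2$ boundedness, we used the kernel only through (4.3) and (4.4). It is therefore enough to assume that the grand maximal function $\mathcal Mk$ of $k=k^{[\Omega]}$ satisfies $\int\mathcal Mk\,\log(e+\mathcal Mk)<\infty$. This is the maximal function counterpart of the square function condition in [12, Theorem 6.1].

To see this, allow constants to depend on $k$, and note that $|k|\lesssim\mathcal Mk$ gives $\Omega\in L\log L$. Let $\lambda\approx\tau^{1/12}$ be a power of $2$. The Calderón–Zygmund decomposition of [13, Ch. III, §2.1] gives $k=g+b$, with $b$ supported in $\{\mathcal Mk>C\lambda\}$ and
$$
|g|\lesssim\lambda,\qquad\|b\|_{H^1}\lesssim\int_{\mathcal Mk>C\lambda}\mathcal Mk .
$$
For large $C$, both $g$ and $b$ are supported in $\{1/4\le|x|\le2\}$. Replace each of $k,g,b$ by its average $\int\gamma(s)(\cdot)_s\,ds/s$, where $\gamma\in C_c^\infty((1/4,1/2))$ and $\int\gamma(s)\,ds/s=1$. This preserves (4.3) and the two bounds. It also moves the supports into $\{1/16\le|x|\le1\}$ and makes $g$ smooth along rays, with $|\partial_rg|\lesssim\lambda$. So (4.4) holds.

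## 5. Rough homogeneous kernels: The $L^{4/3}$ estimate

It remains to prove Proposition 4.1. Fix $\tau\ge1$. For $|\theta|=1$ let $\Gamma_\theta=\{x\ne0:|x'-\theta|\le1/\tau\}$, and let $\kappa\approx\tau^{1-d}$ be the surface measure of the cap $\Gamma_\theta\cap S^{d-1}$. Define
$$
k^\theta=\kappa^{-1}\mathbf 1_{\Gamma_\theta}\,k,\qquad
q^\theta=\tau(\theta-x')\,k^\theta,\qquad
h^\theta=\kappa^{-1}\mathbf 1_{\Gamma_\theta}\Big(\partial_rk+\frac{d-1}{|x|}\,k\Big).
$$
Then $\int k^\theta\,d\theta=k$. All three functions are $O(\kappa^{-1})$ and are supported in $\Gamma_\theta\cap B(0,1)$, so
$$
\|k^\theta\|_2^2+\|q^\theta\|_2^2+\|h^\theta\|_2^2\lesssim\tau^{d-1}. \tag{5.1}
$$

The cutoff $\mathbf 1_{\Gamma_\theta}$ is constant along rays. An integration by parts in the radial variable therefore shows that $\operatorname{div}(x'k^\theta)=h^\theta$ in the sense of distributions. Consequently $\tau\,\theta\cdot\nabla k^\theta=\operatorname{div}q^\theta+\tau h^\theta$, and after dilation
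$$
\tau\,\theta\cdot\nabla k^\theta_t=\operatorname{div}q^\theta_t+\frac\tau t\,h^\theta_t . \tag{5.2}
$$

Fix $\alpha$. For $i\in I_\alpha$ let $t_i=\tau r_i$, write $a_i=\operatorname{div}A_i$ as in (2.1), and set
$$
V_i(\cdot,\theta)=\Big(k^\theta_{t_i}*a_i,\ \ q^\theta_{t_i}*a_i+r_i^{-1}\,h^\theta_{t_i}*A_i\Big),\qquad
V^\alpha=\sum_{i\in I_\alpha}c_iV_i .
$$
By (5.2), each $V_i$ satisfies the transport equation (2.2), and hence so does $V^\alpha$. The function $V^\alpha$ is square integrable and has compact support. The integral in $\theta$ of its first component is $F_{\alpha,\tau}[k]$. By Lemma 2.2, it is therefore enough to prove that, for each $\theta$,
$$
\int_0^\infty\alpha^{-1/2}\,\|V^\alpha(\cdot,\theta)\|_{4/3}^2\,\frac{d\alpha}\alpha\lesssim1. \tag{5.3}
$$

Fix $\theta$. If $x\in\Gamma_\theta$ and $|x|\le t_i$, then $\big|x-|x|\theta\big|\le r_i$. Also $a_i$ and $A_i$ are supported in $B(y_i,r_i)$, because $i\in I_\alpha$. So $V_i$ is supported in the tube $P_i$ of Lemma 3.1(3), and the Cauchy–Schwarz inequality gives
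$$
|V^\alpha|^2\le W\sum_{i\in I_\alpha}c_i|P_i|\,|V_i|^2 .
$$
Apply Hölder's inequality in the form $\|Wh\|_{2/3}\le\|W\|_2\|h\|_1$. Since $\|W\|_2\lesssim\alpha^{1/2}$ and $|P_i|\approx\tau^{1-d}t_i^d$, we find
$$
\alpha^{-1/2}\|V^\alpha\|_{4/3}^2\lesssim\tau^{1-d}\sum_{i\in I_\alpha}c_i\,t_i^d\,\|V_i\|_2^2 . \tag{5.4}
$$
By Young's inequality and (2.1),
$$
t_i^d\|V_i\|_2^2\lesssim t_i^d\|k^\theta_{t_i}*a_i\|_2^2+t_i^d\|q^\theta_{t_i}*a_i\|_2^2+\Big(\frac{\ell_i}{r_i}\Big)^2\|h^\theta\|_2^2 .
$$
We integrate this with respect to $d\alpha/\alpha$ over the set where $r_i(\alpha)\ge\ell_i$, and change variables by Lemma 3.1(2). Lemma 2.1(i) bounds the first two terms, and $\int_{\ell_i}^\infty(\ell_i/r)^2\,dr/r=1/2$ bounds the third. With (5.1) this gives
$$
\int_{\{\alpha:\ i\in I_\alpha\}}t_i^d\,\|V_i\|_2^2\,\frac{d\alpha}\alpha\lesssim\|k^\theta\|_2^2+\|q^\theta\|_2^2+\|h^\theta\|_2^2\lesssim\tau^{d-1}.
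$$
Since $\sum c_i=1$, this bound and (5.4) imply (5.3). This proves Proposition 4.1, and with it Theorem 1.1. ∎
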